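\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{Qu}{Question}
\newcommand{\qed}{\hfill $\Box$}
\title{Cyclotomic polynomials with prescribed middle coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11B83, 11C08}}

\begin{abstract}
\noindent Let $n\ge 3$. Dresden proved that the middle coefficient of the cyclotomic
polynomial $\Phi_n(x)$ is odd, unless $n$ is a power of two. We prove the converse: every odd
integer $\gamma$ is the middle coefficient of infinitely many ternary cyclotomic polynomials
$\Phi_{pqr}(x)$, and for $p$ one can take any prime exceeding $2|\gamma|$. We also show that parity
is the only restriction on the coefficients around the middle. Every palindromic string of
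integers with an odd middle term is the central block of coefficients of infinitely many
$\Phi_{pqrs}(x)$, with $p,q,r,s$ distinct odd primes. Three primes do not suffice for this.
\end{abstract}

\section{Introduction}
Write the $n$-th cyclotomic polynomial as
$$\Phi_n(x)=\prod_{d\mid n}(x^d-1)^{\mu(n/d)}=\sum_{k\in\mathbb Z}a_n(k)x^k .$$
For $n\ge 3$ it is palindromic of even degree $\varphi(n)$, so it is natural to number the
coefficients from the middle. We put
$$a_n^*(t)=a_n(\varphi(n)/2+t),$$
and have $a_n^*(-t)=a_n^*(t)$. We call $a_n^*(0)$ the {\it middle coefficient} and
$(a_n^*(-L),\dots,a_n^*(L))$ a {\it central block} of $\Phi_n$. The {\it order} of $\Phi_n$ is the
number of odd primes dividing $n$. If $n$ is a product of three, respectively four, distinct odd
primes, then $\Phi_n$ is called {\it ternary}, respectively {\it quaternary}.

Beiter \cite{Beiter} showed in 1964 that the middle coefficient of $\Phi_{pq}$ is $\pm1$. In 2004
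Dresden \cite{Dresden} proved that $a_n^*(0)$ is zero if $n$ is a power of two and is odd otherwise.
This leaves open which odd integers occur. The first value outside $\{-1,0,1\}$ is
$a^*_{385}(0)=-3$, and further values, found by computer, are listed in \cite{OEIS}. To our
knowledge it has not even been shown that the middle coefficient is unbounded.

Much more is known if the position of the coefficient is left free. Suzuki \cite{Suzuki} proved
that every integer is a cyclotomic coefficient, and Ji, Li and Moree \cite{JLM} that one may
restrict $n$ to the multiples of a given number. Recently Bachman \cite{Bachman26} showed that every
positive integer is the height of a ternary cyclotomic polynomial. These results prescribe a single
number. Arbitrary strings of coefficients were obtained by Somu \cite{Somu}, but for divisors of
$x^n-1$, that is, for products of cyclotomic polynomials. In this paper we prescribe an arbitrarily
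long central block of one cyclotomic polynomial.

By the next lemma, proved in Section \ref{kap}, a construction in one order carries over to all
higher orders.
\begin{Lem}\label{up}
Let $n$ be odd, squarefree and composite, and let $\ell>n$ be a prime with $\ell\equiv 2\pmod n$.
Then $a^*_{n\ell}(t)=(-1)^ta^*_n(t)$ for $|t|<\varphi(n)/2$.
\end{Lem}
\begin{Thm}\label{block}
Let $\gamma_0,\dots,\gamma_L$ be integers with $\gamma_0$ odd, and let $\nu\ge4$. For every
sufficiently large prime $p$ there are infinitely many products $n$ of $\nu$ distinct primes, the
smallest being $p$, such that
$$(a_n^*(-L),\dots,a_n^*(L))=(\gamma_L,\dots,\gamma_1,\gamma_0,\gamma_1,\dots,\gamma_L).$$
\end{Thm}
{\it Proof}. Apply Lemma \ref{rot} of Section \ref{mainsec} with $D_0=(\gamma_0-1)/2$ and
$D_t=(-1)^{\nu t}\gamma_t$ for $1\le t\le L$. For every large prime $p$, Theorem \ref{Main} of that
section then gives infinitely many triples of primes $q,r,s>p$ with
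$a^*_{pqrs}(t)=(-1)^{\nu t}\gamma_t$ for $0\le t\le L$. Now adjoin $\nu-4$ further primes, using
Dirichlet's theorem and Lemma \ref{up}. \qed\\

The bound $\nu\ge4$ is best possible (Proposition \ref{sharp}). For the middle coefficient alone
three primes are enough.
\begin{Thm}\label{ternary}
Let $\gamma$ be an odd integer and $p>2|\gamma|$ a prime. Then there are infinitely many pairs of
primes $(q,r)$ with $p<q<r$ and $a^*_{pqr}(0)=\gamma$.
\end{Thm}
\begin{cor}
An integer is the middle coefficient of a cyclotomic polynomial if and only if it is odd or zero.
\end{cor}

We compute ternary coefficients with Kaplan's Lemma (Section \ref{kap}). As in the constructions of
large coefficients by Gallot and Moree \cite{GM1} and by Moree and Ro\c{s}u \cite{MR}, we first
prescribe $-1/r$ modulo $pq$ as a combination of $p$ and $q$, and then obtain $r$ from Dirichlet's
theorem. Two further ingredients are needed for Theorem \ref{block}. One is a choice of the fourth
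prime that turns the central block into a sequence of telescoping sums of ternary coefficients. The
other is a way of storing an arbitrary string of integers in one rotation of the circle. Theorem
\ref{ternary} is proved in Section \ref{ternsec}. Section \ref{impl} contains some consequences and
two questions.

Throughout, $\{\xi\}$ is the fractional part of $\xi$ and $\|\xi\|$ its distance to the nearest
integer. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ if it does not.

\section{Kaplan's Lemma and related identities}\label{kap}
For $n\ge3$ write $1/\Phi_n(x)=\sum_{k\ge0}c_n(k)x^k$. The polynomial $(1-x^n)/\Phi_n(x)$ has degree
$n-\varphi(n)$ and leading coefficient $-1$. Hence $c_n$ has period $n$. We extend it periodically
to $\mathbb Z$, and then
\begin{equation}\label{gap}
c_n(k)=0\quad\text{for }-\varphi(n)<k<0,\qquad c_n(-\varphi(n))=-1.
\end{equation}
If $\ell\nmid n$ is a prime, then $\Phi_{n\ell}(x)=\Phi_n(x^\ell)/\Phi_n(x)$, and so
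\begin{equation}\label{conv}
a_{n\ell}(k)=\sum_{0\le i\le k/\ell}a_n(i)c_n(k-i\ell).
\end{equation}
Put $H=\varphi(n)/2$ and suppose that $\ell>n$ and $|t|<H$. For $k=H(\ell-1)+t$ we have
$H-1<k/\ell<H$, and therefore
\begin{equation}\label{centre}
a^*_{n\ell}(t)=\sum_{i=0}^{H-1}a_n(i)\,c_n\big(H(\ell-1)+t-i\ell\big).
\end{equation}
The right hand side depends only on $\ell$ modulo $n$, cf.\ Kaplan's periodicity theorem
\cite{Kaplan2} for the set of all coefficients.\\

\noindent{\it Proof of Lemma} \ref{up}. The sum in (\ref{centre}) equals
$\sum_{i=0}^{H-1}a_n(i)c_n(H+t-2i)$. All $i\ge0$ with $2i\le H+t$ occur in it, and the other terms
vanish by (\ref{gap}). Thus it is the coefficient of $x^{H+t}$ in
$\Phi_n(x^2)/\Phi_n(x)=\Phi_n(-x)$. As $H$ is even, this is $(-1)^ta_n^*(t)$. \qed\\

From now on $2<p<q<r$ are primes, $h=(p-1)(q-1)/2$, and $w$ is an integer with
$$rw\equiv-1\pmod{pq}.$$
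For $l\in\mathbb Z$ let $\bar l$ be the least non-negative residue of $l$ modulo $pq$. For
$0\le T<pq$ put
$$b_T(l)=a_{pq}(\bar l\,)\,[\,\bar l\le T],\qquad B(k,T)=\sum_{i=0}^Ta_{pq}(i)c_{pq}(k-ir).$$
Note that $B(k,T)$ has period $pq$ in $k$. The function $c_{pq}$ is $1$ on the residues
$0,\dots,p-1$, is $-1$ on $q,\dots,q+p-1$, and vanishes on all other residues. Together with
(\ref{conv}) this gives the following form of a result from \cite{Kaplan}.
\begin{Lem}{\rm (Kaplan)}.\label{Kaplan}
For $0\le k<pqr$ we have $a_{pqr}(k)=B(k,\lfloor k/r\rfloor)$. For all $k$ and all $0\le T<pq$,
$$B(k,T)=\sum_{m=0}^{p-1}\Big(b_T\big((m-k)w\big)-b_T\big((m-k+q)w\big)\Big).$$
\end{Lem}

Define the coordinates $X(l)$ and $Y(l)$ of an integer $l$ by
$$l\equiv X(l)q+Y(l)p\pmod{pq},\qquad 0\le X(l)<p,\quad 0\le Y(l)<q.$$
They are additive modulo $p$ and modulo $q$, respectively. The binary coefficients have a
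well-known description in these coordinates, see Lam and Leung \cite{LL}.
\begin{Lem}\label{binary}
Let $\alpha q+\beta p=pq+1$ with $0<\alpha<p$ and $0<\beta<q$. Then
$$a_{pq}(l)=[X(l)<\alpha]-[Y(l)\ge\beta]\qquad(0\le l<pq).$$
\end{Lem}
We need a second description, in terms of an indicator function of the kind used by Bachman
\cite{Bachman10}. Put $\chi_T(l)=[X(l)q+Y(l)p\le T]$. For $T<pq$ we have $\chi_T(l)=1$ precisely
when $\bar l\le T$ and $\bar l=iq+jp$ with $i,j\ge0$, and such a representation is unique. Since
$\Phi_{pq}(x)\equiv(1-x)\sum_{i,j\ge0}x^{iq+jp}$ modulo $x^{pq}$, it follows that
\begin{equation}\label{chi}
b_T(l)=\chi_T(l)-\chi_{T-1}(l-1)\qquad(0\le T<pq).
\end{equation}

\section{The main construction}\label{mainsec}
Put $\lambda(\xi)=[\{\xi\}<1/2]$. This function is locally constant outside $\frac12\mathbb Z$, where
it satisfies $\lambda(-\xi)=1-\lambda(\xi)$. Given an irrational number $\theta\in(0,1)$ and positive
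integers $u$ and $v$, we define
\begin{equation}\label{N}
N(t)=\sum_{k=1}^{v}\lambda\big((tu+k)\theta\big).
\end{equation}
The differences of $N$ will appear as a central block. We first show that they are arbitrary. The
proof uses Ostrowski's device \cite{Ostrowski} of cutting a sum over a rotation into pieces whose
lengths are denominators of good approximations.

\begin{Lem}\label{rot}
For all integers $D_0,\dots,D_L$ one can choose $\theta,u,v$ such that
$$N(t)-N(t+1)=D_t\qquad(0\le t\le L).$$
\end{Lem}
{\it Proof}. For $0\le j\le L$ pick an irrational $\omega_j$ between $1/(2j+2)$ and $1/(2j+1)$. Then
$\lambda(t\omega_j)-\lambda((t+1)\omega_j)$ is $0$ for $0\le t<j$ and $1$ for $t=j$. Letting $t$ run
from $0$ to $L$ we get $L+1$ vectors, which thus form a basis of $\mathbb Z^{L+1}$. Hence there are
$R\ge1$, signs $\epsilon_1,\dots,\epsilon_R\in\{\pm1\}$ and
$\psi_1,\dots,\psi_R\in\{\omega_0,\dots,\omega_L\}$, repetitions allowed, such that
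\begin{equation}\label{basis}
D_t=\sum_{i=1}^R\epsilon_i\big(\lambda(t\psi_i)-\lambda((t+1)\psi_i)\big)\qquad(0\le t\le L).
\end{equation}
Let $\delta>0$ be the minimum of $\|2t\psi_i\|$ over $1\le i\le R$ and $1\le t\le L+1$. Fix an odd
integer $Q>8(L+2)/\delta$. Put $Q_i=Q^{3^i}$, let $\epsilon_i=1$ for $i>R$, and take
$$\theta=\frac1{Q_1}+\sum_{i\ge1}\frac{\epsilon_i}{Q_{i+1}},\qquad v=Q_1+\dots+Q_R.$$
For each $i\ge 1$ we have $\theta=P_i/Q_i+\eta_i$, where $P_i\equiv\pm1\pmod Q$ and
$0<\epsilon_i\eta_i<2/Q_i^3$. In particular $\theta$ is irrational and lies in $(0,1)$.

Consider $\tau=\sum_{j=1}^R\lfloor Q\{\epsilon_j\psi_j\}\rfloor/(QQ_j)$. In $Q_i\tau$ the terms with
$j<i$ are integers and those with $j>i$ add up to less than $1/Q$. Therefore
$\|Q_i\tau-\epsilon_i\psi_i\|<2/Q$ for $1\le i\le R$. The positive multiples of $\theta$ are dense
modulo $1$, so there is a $u\ge1$ with
\begin{equation}\label{u}
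\|Q_iu\theta-\epsilon_i\psi_i\|<2/Q\qquad(1\le i\le R).
\end{equation}

Let $N_i(t)$ be the part of the sum (\ref{N}) with $Q_1+\dots+Q_{i-1}<k\le Q_1+\dots+Q_i$. These $k$
form a complete residue system modulo $Q_i$, and they satisfy $|k\eta_i|<4/Q_i^2<\delta/(4Q_i)$. By
(\ref{basis}) it is enough to prove that
\begin{equation}\label{piece}
N_i(t)=\frac{Q_i}2+\epsilon_i\Big(\lambda(t\psi_i)-\frac12\Big)\qquad(0\le t\le L+1).
\end{equation}

Let $t=0$. The points $kP_i/Q_i$ with $Q_i\nmid k$ are at distance at least $1/(2Q_i)$ from
$\frac12\mathbb Z$, so these $k$ contribute $(Q_i-1)/2$. The remaining $k$ contributes
$\lambda(k\eta_i)=(1+\epsilon_i)/2$. This gives (\ref{piece}).

Let $1\le t\le L+1$ and $\xi=tu\theta$. By (\ref{u}) we have
$\|Q_i\xi-\epsilon_it\psi_i\|<\delta/4$. It follows that
$\lambda(Q_i\xi)=\lambda(\epsilon_it\psi_i)$ and $\|2Q_i\xi\|>\delta/2$. By the last inequality each
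point $\xi+kP_i/Q_i$ is at distance more than $\delta/(4Q_i)$ from $\frac12\mathbb Z$, so
$\lambda(\xi+k\theta)=\lambda(\xi+kP_i/Q_i)$. The fractional parts of these points are
$(\{Q_i\xi\}+j)/Q_i$ with $0\le j<Q_i$. As $Q_i$ is odd, we obtain
$$N_i(t)=\frac{Q_i-1}2+\lambda(Q_i\xi)=\frac{Q_i-1}2+\lambda(\epsilon_it\psi_i),$$
which is (\ref{piece}). \qed\\

The next lemma specifies the fourth prime. We put
$$S(t)=\sum_{j=0}^tB(t-jr,h+t-j)\qquad(0\le t<p),$$
and $S(t)=0$ for $t<0$.
\begin{Lem}\label{fourth}
Suppose that $r>2p^2q^2$. Let $d$ be the integer with $pq<d\le2pq$ and $r+d\equiv1\pmod{pq}$. Let
$s>pqr$ be a prime with $(r+d)s\equiv1\pmod{pqr}$. Then
$$a^*_{pqrs}(0)=1-2S(0),\qquad a^*_{pqrs}(t)=S(t-1)-S(t)\quad(1\le t<p).$$
\end{Lem}
{\it Proof}. We write $a$ and $c$ for $a_{pq}$ and $c_{pq}$, and put $M=pqr$, $H=h(r-1)$ and
$z=r+d$. Let $0\le t<p$, so that $t<h$. From $1/\Phi_M(x)=\Phi_{pq}(x)/\Phi_{pq}(x^r)$ we get
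$$c_M(k)=\sum_{e=0}^{2h}\ \sum_{j\bmod pq}a(e)c(j)\,[k\equiv e+jr \ ({\rm mod}\ M)]$$
for $k\ge2h$, and by periodicity for all $k$. We insert this in (\ref{centre}), with $n=M$ and
$\ell=s$. The result is
\begin{equation}\label{double}
a^*_{Ms}(t)=\sum_{e=0}^{2h}\ \sum_{j\bmod pq}a(e)c(j)a_M(l)\,[l<H],
\end{equation}
where $l=l(e,j)\in[0,M)$ is the solution of $H(s-1)+t-ls\equiv e+jr\pmod M$. Multiply this
congruence by $z$ and use $zs\equiv1$ and $zr\equiv r\pmod M$. With $m=h+t-e$ we find
\begin{equation}\label{l}
l\equiv zm-h-jr=(m-j)r+dm-h\pmod M.
\end{equation}
In particular $l\equiv t-e-jr\pmod{pq}$. Note that $-h\le m<2h$. Put $T=\lfloor l/r\rfloor$. Since
$H=(h-1)r+(r-h)$, only terms with $T\le h-1$ can contribute to (\ref{double}).\\

\noindent{\tt The terms with $m\le0$}. Here $-r<dm-h<0$, so $j\equiv m-1-T\pmod{pq}$ by (\ref{l}).
For $0\le T\le h-1$ we have $-2h\le m-1-T<0$. By (\ref{gap}), $c(j)=0$ unless $m=-h$ and $T=h-1$. In
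that case $t=0$, $e=2h$, $c(j)=-1$ and $l=H-dh$. The number $H+dh=hr+(d-1)h$ is divisible by $pq$,
and $0\le(d-1)h<r$. Hence, by Kaplan's Lemma,
$$a_M(H-dh)=a_M(H+dh)=B(0,h)=S(0).$$
So the terms with $m\le0$ add up to $-S(0)[t=0]$.\\

\noindent{\tt The terms with $m\ge1$}. Here $0<dm-h<r-h$. Thus $j\equiv m-T\pmod{pq}$, and $l<H$
holds if and only if $T\le h-1$. Put $k=t-e$. By Kaplan's Lemma the terms with a given $e$ add up to
\begin{equation}\label{inner}
a(e)\sum_{T=0}^{h-1}c(m-T)B\big(k-(m-T)r,T\big).
\end{equation}
The terms with $T>m$ vanish by (\ref{gap}). If $T$ ran over the whole range $0\le T\le m$, the sum
would be
$$\sum_{\substack{i,j\ge0\\ i+j\le m}}a(i)c(j)c\big(k-(i+j)r\big)=c(k),$$
because $\sum_{i\ge0} a(i)x^i$ and $\sum_{j\ge0} c(j)x^j$ are reciprocal power series. The terms to
be removed are those with $h\le T\le m$, that is, $T=h+k-j$ with $0\le j\le k$. As $c(j)=1$ for
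$0\le j<p$, they add up to $S(k)$. So (\ref{inner}) equals $a(e)(c(t-e)-S(t-e))$.

It remains to sum over $0\le e<h+t$. By (\ref{gap}) only $e\le t$ matters, and
$\sum_{e=0}^ta(e)c(t-e)=[t=0]$. Moreover $a(0)=1$, $a(1)=-1$ and $a(e)=0$ for $2\le e<p$. Hence the
terms with $m\ge1$ add up to $[t=0]-S(t)+S(t-1)$. \qed

\begin{Thm}\label{Main}
Let $\theta\in(0,1)$ be irrational, let $u,v\ge1$ and $L\ge0$ be integers, and let $N$ be given by
{\rm(\ref{N})}. Put
$$C=(L+1)u+v,\qquad \delta=\min_{1\le k\le2C+1}\|k\theta\|.$$
Choose $p,g,q,w,r,d,s$ successively as in Table {\rm1}. For every prime $p>(6C+3)/\delta$ this gives
infinitely many triples $(q,r,s)$, and for each of them
$$a^*_{pqrs}(0)=1+2\big(N(0)-N(1)\big),\qquad a^*_{pqrs}(t)=N(t)-N(t+1)\quad(1\le t\le L).$$
\end{Thm}
\begin{table}[ht]
\centerline{\bf TABLE 1}
\centering
\begin{tabular}{|c|l|l|}
\hline
$p$ & prime, $p>(6C+3)/\delta$ & \\
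$g$ & $|g-p\theta|\le1$ & $g\equiv0\pmod2$\\
$q$ & prime, $q>p^2$ & $uq\equiv-1\pmod p$\\
$w$ & $0\le w<pq$ & $w\equiv v\pmod p$, \ $Y(w)=\lfloor q\{uvg/p\}\rfloor$\\
$r$ & prime, $r>2p^2q^2$ & $rw\equiv-1\pmod{pq}$\\
$d$ & $pq<d\le2pq$ & $r+d\equiv1\pmod{pq}$\\
$s$ & prime, $s>pqr$ & $(r+d)s\equiv1\pmod{pqr}$\\
\hline
\end{tabular}
\end{table}

\noindent By Lemma \ref{fourth} the task is to evaluate $S(t)$. We proceed as follows.
\begin{itemize}
\item After an application of Kaplan's Lemma the sum $S(t)$ telescopes. There remain $p$ groups of
four values of $\chi$, one group for each residue $x$ modulo $p$ of the coordinate $X$.
\item Each value of $\chi$ records whether a point lies in a triangle. Unless $x$ is just below $0$,
the four values vanish or cancel.
\item For $x=-k$ with $k$ small, each value is $0$ or $\lambda(k\theta)$. These groups add up to
$N(t+1)-N(0)$.
\end{itemize}

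\noindent{\it Proof of Theorem} \ref{Main}. We have $p>12C+6$ and $C\ge L+2$. Both $p\theta$ and
$p(1-\theta)$ are at least $p\delta>1$, so $0<g<p$. Thus $p\nmid uvg$, and since $q>p$ we get
$Y(w)\ne0$. Hence $w$ is coprime to $pq$. Further, $r+d$ is coprime to $pqr$, as $0<d<r$. By
Dirichlet's theorem there are infinitely many choices for each of $q$, $r$ and $s$.

Fix $0\le t\le L$. In view of Lemma \ref{fourth} it suffices to show that
\begin{equation}\label{goal}
S(t)=N(t+1)-N(0).
\end{equation}

\noindent{\tt Claim A}: We have $S(t)=\sum_{m=-t}^{p-1-t}F(m)$, where
$$F(m)=\chi_{h+t}(mw)-\chi_{h+t}(mw+qw)-\chi_{h-1}(mw-t-1)+\chi_{h-1}(mw+qw-t-1).$$
{\it Proof of Claim} A. Since $jrw\equiv-j\pmod{pq}$, Kaplan's Lemma gives
$$B(t-jr,h+t-j)=\sum_{m=-t}^{p-1-t}\big(b_{h+t-j}(mw-j)-b_{h+t-j}(mw+qw-j)\big).$$
By (\ref{chi}) we have $\sum_{j=0}^tb_{h+t-j}(l-j)=\chi_{h+t}(l)-\chi_{h-1}(l-t-1)$ for every $l$.
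\qed\\

We now compute the coordinates of the four arguments in $F(m)$. By Table 1 we have
$X(l)\equiv-ul\pmod p$. Hence
$$X(qw)=v,\quad Y(qw)=0,\qquad X(-1)=u,\quad \frac{Y(-1)}q\equiv-\frac up-\frac1{pq}\pmod1 .$$
Let $x$ be the integer with $x\equiv-muv\pmod p$ and $-C\le x<p-C$. As $m$ runs through its $p$
values, $x$ takes every value in this range once. Put
$$y=\frac{mY(w)}q,\qquad U=(t+1)u,\qquad \sigma=\frac Up+\frac{t+1}{pq}.$$
Then $U+v\le C$ and $0<\sigma<C/p$. Since $|m|<p$ and $q>p^2$, the choice of $Y(w)$ yields
\begin{equation}\label{y}
\|y+xg/p\|<1/p.
\end{equation}
The four terms $\pm\chi_T(l)$ of $F(m)$ are indexed by $(i,j)\in\{0,1\}^2$ in Table 2.

\begin{table}[ht]
\centerline{\bf TABLE 2}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(i,j)$ & sign & $l$ & $X(l)$ mod $p$ & $Y(l)/q$ mod $1$ & $T$\\
\hline
$(0,0)$ & $+$ & $mw$ & $x$ & $y$ & $h+t$\\
$(1,0)$ & $-$ & $mw+qw$ & $x+v$ & $y$ & $h+t$\\
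$(0,1)$ & $-$ & $mw-t-1$ & $x+U$ & $y-\sigma$ & $h-1$\\
$(1,1)$ & $+$ & $mw+qw-t-1$ & $x+v+U$ & $y-\sigma$ & $h-1$\\
\hline
\end{tabular}
\end{table}

\noindent In each row we have
\begin{equation}\label{rho}
\chi_T(l)=[\{y-j\sigma\}\le\rho],\qquad\text{where}\quad\rho=\frac T{pq}-\frac{X(l)}p.
\end{equation}
As $t<(p-1)/2$, both values of $T$ satisfy $(p-3)/2<T/q<(p-1)/2$. Therefore
\begin{equation}\label{rhobound}
\frac{p-3}2-X(l)<p\rho<\frac{p-1}2-X(l).
\end{equation}

\noindent{\tt Claim B}: If $x\ge0$, then $F(m)=0$.\\
{\it Proof of Claim} B. Here $X(l)=x+iv+jU$ in all four rows. We distinguish three ranges.
\begin{itemize}
\item Let $x\ge(p-1)/2$. Then $\rho<0$ by (\ref{rhobound}), and all four terms vanish.

\item Let $0\le x\le(p-3)/2-C$. Then $0<\rho<1$, so (\ref{rho}) can be written as
$$\chi_T(l)=1+\lfloor y-j\sigma\rfloor+\lfloor\rho-y+j\sigma\rfloor .$$
The first floor does not depend on $i$. The second does not depend on $j$, since
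$$\rho-y+j\sigma=\frac{h+t}{pq}-\frac{x+iv}p-y.$$
Hence the four terms cancel.

\item In the remaining range $x=(p-k)/2$ with $k$ odd and $3\le k\le2C+1$. By (\ref{rhobound}) we
have $\rho<C/p$. Since $g$ is even and $|g/p-\theta|\le1/p$, (\ref{y}) gives
$\|y-k\theta/2\|<(C+3/2)/p$. Also $\|k\theta/2\|\ge\delta/2$. Thus
$$\{y-j\sigma\}>\frac\delta2-\frac{2C+3/2}p>\frac Cp>\rho,$$
and all four terms vanish. \qed
\end{itemize}

\noindent{\tt Claim C}: If $x=-k$ with $1\le k\le C$, then
$$F(m)=\lambda(k\theta)\big([k\le U+v]-[k\le U]-[k\le v]\big).$$
{\it Proof of Claim} C. If $iv+jU<k$, then $X(l)\ge p-C$, so $\rho<0$ and $\chi_T(l)=0$. This always
applies to the first row. If $iv+jU\ge k$, then $0\le X(l)\le C-1$, and (\ref{rhobound}) gives
$$\frac12-\frac{C+1/2}p<\rho<\frac12 .$$
By (\ref{y}) we have $\|y-j\sigma-k\theta\|<(2C+1)/p$. The distance from $k\theta$ to
$\frac12\mathbb Z$ is at least $\delta/2>(3C+3/2)/p$. Hence $\chi_T(l)=\lambda(k\theta)$ by
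(\ref{rho}). The claim follows on inserting the signs from Table 2. \qed\\

Claims A, B and C show that
$$S(t)=\sum_{k=U+1}^{U+v}\lambda(k\theta)-\sum_{k=1}^v\lambda(k\theta).$$
This is (\ref{goal}), and Theorem \ref{Main} is proved. \qed

\section{The ternary construction}\label{ternsec}
At the middle coefficient the two halves of the sum in Kaplan's Lemma are mirror images of each
other. This gives the following formula.
\begin{Lem}\label{mid}
Let $r>pq$. For integers $j$ with $|j|<p/2$ define $n_j$ by
$$2n_j\equiv(2j-q)w\pmod{pq},\qquad |n_j|<pq/2.$$
Then
\begin{equation}\label{midsum}
a^*_{pqr}(0)=-\sum_{|j|<p/2}{\rm sgn}(n_j)\,a^*_{pq}(n_j).
\end{equation}
\end{Lem}
{\it Proof}. Apply Kaplan's Lemma with $k=h(r-1)$, so that $\lfloor k/r\rfloor=h-1$, and write
$m=j+(p-1)/2$. From $2(m+h)=pq+2j-q$ and $2(m+h+q)=pq+2j+q$ we obtain
$$(m-k)w\equiv h+n_j,\qquad(m-k+q)w\equiv h-n_{-j}\pmod{pq}.$$
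For $|n|<pq/2$ we have $b_{h-1}(h+n)=a^*_{pq}(n)[n<0]$. As $a^*_{pq}$ is even, it follows that
$a^*_{pqr}(0)=\sum_ja^*_{pq}(n_j)([n_j<0]-[n_j>0])$. \qed\\

\noindent{\tt Example}. For $(p,q,r)=(7,29,1153)$ we can take $w=25$. The numbers $n_j$ are
$70$, $95$, $-83$, $-58$, $-33$, $-8$, $17$, and $a^*_{203}$ takes the values $1,0,-1,0,-1,0,0$ at
them. So the middle coefficient is $-3$.\\

\noindent{\it Proof of Theorem} \ref{ternary}. Write $|\gamma|=2R+1$, so that $2R+1\le(p-1)/2$. Let
$\alpha$ be the odd one of the numbers $R$ and $R+1$. Take any prime $q>8p^2$ with
$\alpha q\equiv1\pmod p$. Replacing $w$ by $-w$ changes the sign of the sum in (\ref{midsum}). By
Dirichlet's theorem it therefore suffices to find a $w$ coprime to $pq$ for which this sum equals
$2R+1$.

Our $\alpha$ is that of Lemma \ref{binary}. The number $\beta$ of that lemma is odd as well, and
$h=\frac{\alpha-1}2q+\frac{\beta-1}2p$. For $|n|<pq/2$ we have
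$a^*_{pq}(n)=a_{pq}(\overline{h+n})$, both sides being zero if $n<-h$. So Lemma \ref{binary} gives
\begin{equation}\label{brackets}
a^*_{pq}(n)=\Big[\Big\|\frac{X(n)}p\Big\|<\frac\alpha{2p}\Big]
-\Big[\Big\|\frac{Y(n)}q\Big\|>\frac\beta{2q}\Big],\qquad
\frac\beta{2q}=\frac12-\frac{\alpha-1/q}{2p}.
\end{equation}

We take $w=2w_0$, where
$$w_0\equiv R+1\pmod p,\qquad\frac{Y(w_0)}q\equiv\frac{\alpha(R+1)}p+\eta\pmod1,
\qquad\frac1q\le|\eta|\le\frac2q.$$
This is possible with either sign of $\eta$, and the sign will be fixed below. Since $2/q<1/p$, we
have $Y(w_0)\ne0$, so $w$ is coprime to $pq$. The numbers $\kappa_j=2j\alpha(R+1)$ with $|j|<p/2$
form a complete residue system modulo $p$. From $n_j\equiv(2j-q)w_0\pmod{pq}$ we get
$X(n_j)\equiv\kappa_j-R-1\pmod p$ and
\begin{equation}\label{nj}
\frac{Y(n_j)}q\equiv\frac{\kappa_j}p+2j\eta,\qquad
\frac{n_j}{pq}\equiv\frac{2\kappa_j-R-1}p+2j\eta\pmod1 .
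\end{equation}
Here $|2j\eta|<1/(4p)$. We determine the $j$ for which the brackets in (\ref{brackets}) are non-zero
at $n=n_j$.
\begin{itemize}
\item The first bracket is $1$ exactly when $\kappa_j\equiv R+1+i/2\pmod p$ for an even $i$ with
$|i|<\alpha$, that is, with $|i|\le R$. In that case
$n_j/(pq)\equiv(R+1+i)/p+2j\eta\pmod 1$ by (\ref{nj}). Since $1\le R+1+i\le(p-1)/2$, we have
$n_j>0$.

\item For the second bracket write $\kappa_j\equiv(p-i)/2\pmod p$ with $i$ odd and $-p<i\le p$. The
value $i=p$ belongs to $j=0$. The bracket is $1$ exactly when
$$|i-4pj\eta|<\alpha-1/q.$$
As $|4pj\eta|<1/2$, this holds for $|i|<\alpha$ and fails for $|i|>\alpha$. The values $i=\alpha$
and $i=-\alpha$ belong to indices $j_0$ and $-j_0$, where $j_0\ne0$ does not depend on $\eta$. For
both of them the inequality holds if and only if $j_0\eta>0$. We choose $j_0\eta>0$ if $\alpha=R$
and $j_0\eta<0$ if $\alpha=R+1$. Then the bracket is $1$ exactly for the odd $i$ with $|i|\le R$.
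For these $n_j/(pq)\equiv-(R+1+i)/p+2j\eta\pmod 1$, and so $n_j<0$.
\end{itemize}
Thus every integer $i$ with $|i|\le R$ contributes $1$ to the sum in (\ref{midsum}), and there are
no other contributions. The sum is $2R+1$. \qed

\section{Implications for the study of consecutive coefficients}\label{impl}
Theorem \ref{block} and Dresden's theorem determine all central blocks.
\begin{Prop}
A palindromic string of integers of odd length is a central block of some $\Phi_n$ with $n\ge3$ if
and only if its middle term is odd or it is a central block of $x^{2^j}+1$ for some $j\ge1$.
\end{Prop}
{\it Proof}. A string with an odd middle term occurs by Theorem \ref{block}. If $a_n^*(0)$ is even,
then $n=2^{j+1}$ with $j\ge1$ by \cite{Dresden}, and $\Phi_n(x)=x^{2^j}+1$. \qed\\

Since $\gamma_1,\dots,\gamma_L$ are unrestricted in Theorem \ref{block}, Suzuki's theorem extends
from single integers to strings, with a bounded number of primes.
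\begin{Prop}\label{strings}
Every finite string of integers occurs as a string of consecutive coefficients in infinitely many
quaternary cyclotomic polynomials.
\end{Prop}
In contrast, neighbouring ternary coefficients differ by at most one. This is the jump one property
of Gallot and Moree \cite{GM2}, see also Bzd\c{e}ga \cite{BZ}. By Proposition \ref{strings} there is
no rule of this kind, on any fixed number of consecutive coefficients, that is valid for all
quaternary polynomials. The jump one property also shows that the number of primes in Theorem
\ref{block} cannot be lowered.
\begin{Prop}\label{sharp}
No cyclotomic polynomial of order at most three has consecutive coefficients $3,1,3$.
\end{Prop}
{\it Proof}. If $n$ is not squarefree, then $\Phi_n$ is a polynomial in $x^e$ for some $e\ge2$, and
it has no two adjacent non-zero coefficients. As $\Phi_{2n}(x)=\Phi_n(-x)$ for odd $n>1$, it remains
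to exclude adjacent coefficients of absolute values $1$ and $3$ for odd squarefree $n$. In order at
most two all coefficients lie in $\{-1,0,1\}$. In order three the jump one property applies. \qed\\

Let $M^*(p)$ be the maximum of $|a^*_{pqr}(0)|$ over all primes $r>q>p$. Every coefficient of such a
$\Phi_{pqr}$ is at most $2p/3$ in absolute value. This was conjectured in \cite{GM1} and proved by
Juran et al.\ \cite{JMRSV}, following Zhao and Zhang. Together with Theorem \ref{ternary} it gives
$$\frac{p-3}2\le M^*(p)\le\frac{2p}3 .$$
\begin{Qu}
Does $M^*(p)/p$ tend to a limit, and if so, is the limit $1/2$?
\end{Qu}
\begin{Qu}
Which strings with the jump one property are central blocks of ternary cyclotomic polynomials?
\end{Qu}

\end{document}
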